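\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, enumerate}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Shadowing for commuting automorphisms and endomorphisms]{Shadowing for commuting automorphisms and endomorphisms of compact groups}
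\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Z^r$ act by automorphisms on an arbitrary compact group $X$ with identity component $X^0$. We show that the action has the shadowing property if and only if $\Z^r$ permutes the simple factors of $X^0$ freely and the first homology of the character module of $X^0$, twisted by any unitary character of $\Z^r$, vanishes. It follows that every expansive such action has the shadowing property, and that some distal $\Z^2$-actions on connected groups have it too. We also characterize shadowing for commuting endomorphisms of compact abelian groups with finitely generated dual module, and for expansive algebraic actions of all countable groups. The last result answers a question of Meyerovitch in the expansive case.
\end{abstract}
\maketitle

\section{Introduction}

A dynamical system has the shadowing property when every sequence that follows the dynamics up to small errors stays uniformly close to a true orbit. The property comes from the hyperbolic theory of Anosov \cite{anosov} and Bowen \cite{bowen}, and Walters \cite{walters} showed that it distinguishes the subshifts of finite type among all subshifts. For expansive actions of larger groups it implies topological stability, by Chung and Lee \cite{chung-lee}. For amenable groups it also turns positive entropy into asymptotic pairs, by Meyerovitch \cite{meyerovitch}.

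For a single endomorphism of a compact group, shadowing is completely understood. Aoki \cite{aoki-solenoid} treated solenoids, Aoki and Dateyama \cite{aoki-dateyama} studied automorphisms of compact metrizable groups, and Peng \cite{peng} recently gave a criterion for all endomorphisms. The only obstructions are eigenvalues of modulus one and periodic simple factors.

Much less is known for several maps. Phung \cite{phung} proved that finitely many commuting group cellular automata on a generalized group shift always have the shadowing property for the prodiscrete topology, which is totally disconnected. In the connected case, Pilyugin and Tikhomirov \cite{pilyugin-tikhomirov} characterized shadowing for finite dimensional linear $\Z^r$-actions, and Osipov and Tikhomirov \cite{osipov-tikhomirov} showed that one hyperbolic element is enough for a nilpotent group. Meyerovitch \cite{meyerovitch} established shadowing for expansive principal algebraic actions, and asked in \cite[Section~3]{meyerovitch} whether the property has an algebraic interpretation in terms of the Pontryagin dual. He showed that finite presentation of the dual is necessary for expansive actions but not sufficient. Bhattacharya \cite{bhattacharya} showed that it is not sufficient even for polycyclic groups.

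Our main result settles the problem for commuting automorphisms, with no finiteness, expansiveness or commutativity assumption on the compact group. Let $\Sb \subset \C$ be the unit circle and let $t_1, \dots, t_r$ be the standard generators of $\Z^r$. For a point $z$ with coordinates $z_1, \dots, z_r$, let $\C_z$ be the module $\C$ on which $t_i$ acts as $z_i$. A \emph{simple factor} of a compact connected group is a closed connected normal subgroup which is a nonabelian simple Lie group, a finite center being allowed.

\begin{theorem}
\label{t:main}
Let $\Z^r$, $r \geq 1$, act by automorphisms on a compact group $X$. Let $X^0$ be the identity component and let $M$ be the module of continuous homomorphisms $X^0 \to \R/\Z$. The action has the shadowing property if and only if
\begin{enumerate}[\rm (i)]
\item $\Tor_1^{\Z[\Z^r]}(M, \C_z) = 0$ for every $z \in \Sb^r$, and
\item $\Z^r$ acts freely on the set of simple factors of $X^0$.
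\end{enumerate}
\end{theorem}

Concretely, (i) says that every solution of $\sum_i (t_i - z_i) m_i = 0$ in $M \otimes \C$ has the form $m_i = \sum_j (t_j - z_j) m_{ij}$ with $m_{ij} = -m_{ji}$. For $r=1$ it says that there is no eigenvalue of modulus one. For $r \geq 2$ it is not a hyperbolicity condition, as the last part of the following consequence shows.

\begin{corollary}
\label{c:intro}
\begin{enumerate}[\rm (i)]
\item Let $A$ be an $m \times n$ matrix over $\Z[t_1^{\pm 1}, \dots, t_r^{\pm 1}]$. The shift on $\{x \in ((\R/\Z)^n)^{\Z^r} \colon Ax = 0\}$ has the shadowing property if and only if the rank of $A(z)$ is constant for $z \in \Sb^r$.
\item Every expansive action of $\Z^r$ by automorphisms of a compact group has the shadowing property and is topologically stable.
\item There is a distal $\Z^2$-action by automorphisms of an infinite dimensional torus which has the shadowing property, although none of its elements does.
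\end{enumerate}
\end{corollary}

Part (iii) has no analogue for one map: a distal homeomorphism of a nontrivial compact connected metric space never has the shadowing property \cite{aoki-distal}.

When some of the maps are not invertible, the torus is replaced by a polydisc, all of whose faces matter. For $\Gamma = \N^a \times \Z^b$ and $r = a+b$, put
\[
\Delta \coloneqq \{ z \in \C^r \colon |z_i| \leq 1 \text{ for } i \leq a, \ |z_i| = 1 \text{ for } i > a\},
\]
and let $\nu(z)$ be the number of indices $i$ with $|z_i|<1$.

\begin{theorem}
\label{t:endo}
Let $\Gamma = \N^a \times \Z^b$ act by endomorphisms on a compact abelian group with dual $M$. Suppose that $M \otimes \C$ is finitely generated over $\C\Gamma$. The action has the shadowing property if and only if $\Tor_j^{\Z\Gamma}(M, \C_z) = 0$ for all $z \in \Delta$ and $j > \nu(z)$.
\end{theorem}

For example, Theorem~\ref{t:endo} applies to the joint action of the shifts and of finitely many commuting group cellular automata on a closed invariant subgroup of $((\R/\Z)^n)^{\Z^b}$. Its condition is the same kind of depth condition as in the description of Douady's privileged polydiscs by Siu \cite{siu} and Pourcin \cite{pourcin}.

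For arbitrary acting groups we answer Meyerovitch's question in the expansive case. Chung and Li \cite[Theorem~3.1]{chung-li} proved that an action on a compact abelian group with dual $M$ is expansive if and only if $M$ is finitely generated and $M \otimes_{\Z\Gamma} \ell^1(\Gamma) = 0$. Shadowing is the same condition one degree higher.

\begin{theorem}
\label{t:expansive}
Let a countable group $\Gamma$ act expansively by automorphisms on a compact abelian group with dual $M$. The action has the shadowing property if and only if $M$ is finitely presented and $\Tor_1^{\Z\Gamma}(M, \ell^1(\Gamma)) = 0$.
\end{theorem}

The main difficulty lies in Theorem~\ref{t:main} when $M$ is not finitely generated. One must then solve, with bounded solutions, an infinite system of convolution equations whose finite subsystems need not be solvable in this way. We convert this into the vanishing of a single $\Tor$ group with coefficients in an algebraic dual of $\ell^\infty(\Z^r)$. We then show that this dual has a finite filtration by modules concentrated at the primes whose varieties meet $\Sb^r$ in a Zariski dense set. Two questions remain open. For noninvertible maps and arbitrary $M$ we obtain only the less explicit criterion of Proposition~\ref{p:linear}. We also do not know whether all expansive algebraic actions of finitely generated nilpotent groups have the shadowing property (cf.~Corollary~\ref{c:chung-li}).

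The paper is organized as follows. Section~\ref{s:pre} fixes the definitions. In Section~\ref{s:linear} we translate shadowing into a statement about bounded cocycles. Section~\ref{s:division} constructs the filtration and treats abelian groups, and Section~\ref{s:extensions} deals with disconnected and nonabelian groups. Theorem~\ref{t:main} is proved in Section~\ref{s:main}, Theorem~\ref{t:endo} in Section~\ref{s:endo}, and Theorem~\ref{t:expansive} in Section~\ref{s:expansive}. Section~\ref{s:examples} contains counter-examples.

\section{Preliminaries}
\label{s:pre}

\subsection{Notation}
We write $\N = \{0,1,\dots\}$ and $\T = \R/\Z$, and $|\cdot|$ also denotes the distance to $0$ in $\T$. Compact groups are Hausdorff and their homomorphisms are continuous. Throughout, $\Gamma$ is a countable monoid and $\Z\Gamma$-modules are right modules. If $\Gamma$ acts on a compact abelian group $X$, the dual $\widehat{X}$ is a module by $\langle m\gamma, x\rangle = \langle m, \gamma x \rangle \in \T$. For a module $M$ we put $M_\C \coloneqq M \otimes_\Z \C$. When $\Gamma$ is commutative we put $R \coloneqq \C\Gamma$ and write scalars on the left. Recall that $\Tor^{\Z\Gamma}_j(M, \cdot) = \Tor^R_j(M_\C, \cdot)$ on $R$-modules, and likewise for $\Ext$.

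\subsection{Pseudo-orbits}

\begin{definition}
Let $\Gamma$ act by endomorphisms on a compact group $X$. Let $S \subset \Gamma$ be finite and let $U,V$ be neighborhoods of the identity. A family $(x_\gamma)_{\gamma \in \Gamma}$ in $X$ is an \emph{$(S,V)$-pseudo-orbit} if $(s x_\gamma)^{-1} x_{s\gamma} \in V$ for all $s \in S$ and $\gamma \in \Gamma$. It is \emph{$U$-shadowed} by $x \in X$ if $(\gamma x)^{-1} x_\gamma \in U$ for all $\gamma \in \Gamma$. The action has the \emph{shadowing property} if for every $U$ there are $S$ and $V$ such that all $(S,V)$-pseudo-orbits are $U$-shadowed.
\end{definition}

For metrizable $X$ this is the usual definition \cite{chung-lee, meyerovitch}. If $\Gamma$ is finitely generated, $S$ can be taken to be a fixed generating set. We say that a statement holds for \emph{sufficiently fine} pseudo-orbits if it holds for all $(S,V)$-pseudo-orbits, for some $S$ and $V$.

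\subsection{Bounded cochains}
Let $L \coloneqq \ell^\infty(\Gamma, \C)$, with the module structure $(f\gamma)(\eta) = f(\gamma\eta)$, and let $L_\R$ be the submodule of real functions. Since $L = L_\R \oplus iL_\R$, a homomorphism of modules induces zero on $\Ext^1(\cdot, L)$ if and only if it does so on $\Ext^1(\cdot, L_\R)$.

Let $P$ be a free module with finite basis $(e_i)$. We identify $\Hom_{\Z\Gamma}(P, L_\R)$ with the Banach space $P^*$ of additive maps $u \colon P \to \R$ such that
\[
\|u\| \coloneqq \sup_{i, \gamma} |u(e_i \gamma)| < \infty.
\]
For $\omega \in P$ we have $|u(\omega\gamma)| \leq \|\omega\|_1 \|u\|$ for all $\gamma$, where $\|\omega\|_1$ is the sum of the absolute values of the coefficients of $\omega$. A \emph{presentation} of a module $N$ will mean an exact sequence $P_1 \xrightarrow{\partial} P_0 \to N \to 0$ with $P_0, P_1$ free of finite rank. We write $\bar\omega \in N$ for the image of $\omega \in P_0$. Then
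\begin{equation}
\label{e:ext}
\Ext^1_{\Z\Gamma}(N, L_\R) = \{ c \in P_1^* \colon c(\Ker \partial) = 0\} \,/\, \{ y\partial \colon y \in P_0^*\}.
\end{equation}

\section{Shadowing property and bounded cocycles}
\label{s:linear}

Both lemmas of this section use the fact that a small real cochain with integer values is zero, as in the treatment of principal actions in \cite{meyerovitch}. The first is stated in a relative form that will be needed for nonabelian groups.

\begin{lemma}
\label{l:necessary}
Let $A \to X \to B$ be equivariant homomorphisms of compact groups with $\Gamma$-actions, where $A$ and $B$ are abelian. Let $\theta \colon \widehat{B} \to \widehat{A}$ be dual to their composition. Suppose that $X$ has the shadowing property, and let $N \subset \widehat{B}$ be a finitely presented submodule. Then there is a finite set $F' \subset \widehat{A}$ with the following property. If $N' \subset \widehat{A}$ is a finitely presented submodule containing $F'$, then $\theta N \subset N'$ and
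\[
\theta^* \colon \Ext^1_{\Z\Gamma}(N', L) \to \Ext^1_{\Z\Gamma}(N, L)
\]
is zero.
\end{lemma}

\begin{proof}
Take a presentation $\partial \colon P_1 \to P_0$ of $N$, where $P_0$ has a basis $(e_m)$ indexed by a finite generating set $F \subset N$. Choose $\varepsilon > 0$ such that $\|y\| \leq 2\varepsilon$ implies $\|y\partial\| < 1/2$. By shadowing in $X$, there are finite sets $S \subset \Gamma$, $F_1 \subset \widehat{A}$ and $\delta > 0$ with the following property. If a family $(a_\gamma)$ in $A$ satisfies
\begin{equation}
\label{e:pseudo}
|\langle m, s a_\gamma - a_{s\gamma}\rangle| \leq \delta \qquad (m \in F_1, \ s \in S, \ \gamma \in \Gamma),
\end{equation}
then there is $b \in B$ such that
\begin{equation}
\label{e:traced}
|\langle m, \gamma b \rangle - \langle \theta m, a_\gamma\rangle| \leq \varepsilon \qquad (m \in F, \ \gamma \in \Gamma).
\end{equation}
Put $F' \coloneqq \theta F \cup F_1 \cup F_1 S$, and let $N'$ be as in the statement. Take a presentation $\partial' \colon P_1' \to P_0'$ of $N'$ such that the basis of $P_0'$ contains an element $e'_m$ over each $m \in F'$. Lift $\theta$ to a chain map $\varphi$ with $\varphi_0(e_m) = e'_{\theta m}$.

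Let $c \in (P_1')^*$ vanish on $\Ker \partial'$. By \eqref{e:ext} we must show that $c\varphi_1 = y\partial$ for some $y \in P_0^*$, and we may assume that $\|c\|$ is small. Since $\R$ is divisible, $c = u\partial'$ for some additive, possibly unbounded, map $u \colon P_0' \to \R$. For each fixed $\omega \in \partial' P_1'$ we have $u(\omega\gamma) = O(\|c\|)$ uniformly in $\gamma$.

The integer relations among the elements of $F'$ form a finitely generated group, and each of them gives an element of $\partial' P_1'$. By finite dimensional linear algebra, the function $m \mapsto u(e'_m\gamma)$ on $F'$ is therefore within $O(\|c\|)$ of a real function satisfying all these relations. Modulo $1$, the latter extends to a character $a_\gamma \in A$ of $\widehat{A}$. Thus
\[
\langle m, a_\gamma \rangle \equiv u(e'_m \gamma) + O(\|c\|) \pmod 1 \qquad (m \in F'),
\]
uniformly in $\gamma$. For $m \in F_1$ and $s \in S$ we have $e'_{ms} - e'_m s \in \partial' P_1'$. Hence the four quantities
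\[
\langle m, s a_\gamma\rangle = \langle ms, a_\gamma \rangle, \qquad u(e'_{ms}\gamma), \qquad u(e'_m s\gamma), \qquad \langle m, a_{s\gamma}\rangle
\]
agree modulo $1$ up to $O(\|c\|)$. So \eqref{e:pseudo} holds when $\|c\|$ is small, and we obtain $b$ as in \eqref{e:traced}. Again for small $\|c\|$, there is then $y \in P_0^*$ with $\|y\| \leq 2\varepsilon$ and
\[
y(\omega) \equiv u\varphi_0(\omega) - \langle \bar\omega, b\rangle \pmod 1 \qquad (\omega \in P_0).
\]
It follows that $y\partial \equiv u\varphi_0\partial = c\varphi_1$ modulo $1$. Both sides have norm less than $1/2$, so they are equal.
\end{proof}

\begin{lemma}
\label{l:sufficient}
Let $\Gamma$ act on a compact abelian group $X$ with dual $M$. Suppose that for every finite $F \subset M$ there are finitely presented submodules $N \subset N' \subset M$ with $F \subset N$, presentations $\partial$ and $\partial'$ of them, a chain map $\varphi$ lifting the inclusion, and a finite set $\Omega \subset \Ker \partial'$ such that
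\begin{equation}
\label{e:solve}
c \in (P_1')^*, \ c(\Omega\Gamma) = 0 \quad \Longrightarrow \quad c\varphi_1 = y\partial \text{ for some } y \in P_0^*.
\end{equation}
Then the action has the shadowing property.
\end{lemma}

\begin{proof}
Fix $F$ and the corresponding data. The pairs $(c,y)$ as in \eqref{e:solve} form a Banach space. By the open mapping theorem we can choose $y$ with $\|y\| \leq C\|c\|$, where $C$ does not depend on $c$.

Given a pseudo-orbit $(x_\gamma)$, define an additive map $\xi \colon P_0' \to \T$ by $\xi(e\gamma) \coloneqq \langle \bar e, x_\gamma\rangle$ for basis elements $e$. For each fixed $\omega \in P_0'$ and $\delta>0$, all sufficiently fine pseudo-orbits satisfy
\begin{equation}
\label{e:fine}
|\xi(\omega\gamma) - \langle \bar\omega, x_\gamma\rangle| \leq \delta \qquad (\gamma \in \Gamma).
\end{equation}
Indeed, for $\omega = es$ with $s \in \Gamma$, the left side is $|\langle \bar e, x_{s\gamma} - s x_\gamma\rangle|$.

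Apply \eqref{e:fine} to the images of the basis of $P_1'$. It shows that $\xi\partial'$ lifts to $c \in (P_1')^*$ with $\|c\| \leq \delta$. The values of $c$ on $\Omega\Gamma$ are integers, so they vanish if $\delta$ is small. We obtain $y$ with $y\partial = c\varphi_1$ and $\|y\| \leq C\delta$. The map $\xi\varphi_0 - y \colon P_0 \to \T$ vanishes on $\partial P_1$. It thus defines a character of $N$, which extends to a point $x \in X$.

For $m \in F$, choose $\omega \in P_0$ over $m$. Then $\langle m, \gamma x\rangle = \xi(\varphi_0(\omega)\gamma) - y(\omega\gamma)$. By \eqref{e:fine} for $\varphi_0(\omega)$, this is within $\delta + C\|\omega\|_1\delta$ of $\langle m, x_\gamma\rangle$ for all $\gamma$. As $F$ and $\delta$ are arbitrary, the proof is complete.
\end{proof}

When $\Z\Gamma$ is right Noetherian, we can take for $\Omega$ a generating set of $\Ker\partial'$. The two lemmas, the first with $A = X = B$, then give the following criterion. It applies to all finitely generated commutative monoids and all polycyclic-by-finite groups.

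\begin{proposition}
\label{p:linear}
Suppose that $\Z\Gamma$ is right Noetherian. An action of $\Gamma$ on a compact abelian group with dual $M$ has the shadowing property if and only if every finitely generated submodule $N \subset M$ lies in a finitely generated submodule $N' \subset M$ such that the restriction map $\Ext^1_{\Z\Gamma}(N', L) \to \Ext^1_{\Z\Gamma}(N, L)$ is zero. \qed
\end{proposition}

\section{Division by Laurent polynomials}
\label{s:division}

In this section $\Gamma = \Z^r$, and we regard elements of $R$ as functions on $\Sb^r$. For $f \in R$, the complex conjugate function $\bar f$ is again in $R$. The action of $R$ on $L$ extends to a continuous action of the algebra $W \coloneqq \ell^1(\Gamma, \C)$ of absolutely convergent Fourier series. Since $r > r/2$, there is a continuous inclusion $C^r(\Sb^r) \subset W$.

\subsection{Two estimates}
The first part of the next lemma is in the spirit of the construction of summable homoclinic points in \cite{lsv}. The second is the classical Beurling--Pollard argument (cf.~\cite{kahane}).

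\begin{lemma}
\label{l:estimates}
Let $\rho \in R$ be nonnegative on $\Sb^r$, with zero set $Z \subset \Sb^r$.
\begin{enumerate}[\rm (i)]
\item If $f \in R$ vanishes on $Z$, then $f^m \in \rho W$ for some $m \geq 1$.
\item Multiplication by $\rho^{r+1}$ and by $\rho^{r+2}$ have the same kernel in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $Z = \varnothing$ is clear. By the {\L}ojasiewicz inequality \cite[Corollary~2.6.7]{bcr}, $|f|^n \leq C\rho$ on $\Sb^r$ for some $n$ and $C$. Outside $Z$, the derivatives of $f^m/\rho$ of order $j \leq r$ are $O(|f|^{m-j}\rho^{-1-j})$. For large $m$ they are therefore $O(|f|^2)$, and so $O(\operatorname{dist}(\cdot, Z)^2)$. Thus $f^m/\rho$, extended by zero, is of class $C^r$.

(ii) Suppose that $\rho^{r+2}\xi = 0$ with $\xi \in L$. Let $\chi$ be a smooth compactly supported function on $\R$ equal to $1$ near $0$. Put $h_\varepsilon \coloneqq \rho^{r+1}\chi(\rho/\varepsilon)$. The derivatives of $h_\varepsilon$ of order $j \leq r$ are $O(\varepsilon^{r+1-j})$, so $h_\varepsilon \to 0$ in $W$ as $\varepsilon \to 0$. The difference $\rho^{r+1} - h_\varepsilon$ is the product of $\rho^{r+2}$ and a smooth function. Hence $\rho^{r+1}\xi = h_\varepsilon\xi \to 0$.
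\end{proof}

\subsection{Toral primes}
For a prime ideal $\p \subset R$, let $Z(\p)$ be its set of common zeros in $\Sb^r$ and let $k(\p)$ be the fraction field of $R/\p$. We call $\p$ \emph{toral} if it is the ideal of all elements of $R$ vanishing on $Z(\p)$ (cf.~\cite{lsv}). A toral prime is stable under $f \mapsto \bar f$.

\begin{lemma}
\label{l:generic}
Let $M$ be a $\Z\Gamma$-module with $\Tor_1^{\Z\Gamma}(M, \C_z) = 0$ for all $z \in \Sb^r$. Then $\Tor_1^{\Z\Gamma}(M, k(\p)) = 0$ for every toral prime $\p$.
\end{lemma}

\begin{proof}
The real algebraic set $Z(\p)$ is a finite union of connected real analytic submanifolds \cite[Proposition~2.9.10]{bcr}. Since $\p$ is prime and is the intersection of their vanishing ideals, it is the vanishing ideal of one of them, say $Y$. Each $f \in R \setminus \p$ has a nowhere dense zero set in $Y$. By Baire's theorem, there is $z \in Y$ at which no element of the countable set $\Q\Gamma \setminus \p$ vanishes.

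Both $\C_z$ and $k(\p)$ are then extensions of the fraction field $k$ of $\Q\Gamma/(\p \cap \Q\Gamma)$. As $\Z\Gamma$-modules, both are nonzero direct sums of copies of $k$. The conclusion follows.
\end{proof}

\subsection{A filtration of the dual of $\ell^\infty$}
Fix a complex vector space $J$ of dimension $2^{\aleph_0}$, and let
\[
\Lambda \coloneqq \Hom_\C(L, J)
\]
be the space of all linear maps, with no continuity required. It is a $W$-module. For $g \in R$, the submodule $g\Lambda$ consists of the maps which vanish on the kernel of $g$ in $L$. So Lemma~\ref{l:estimates}(ii) gives
\begin{equation}
\label{e:divisible}
\rho^{r+1}\Lambda = \rho^{r+2}\Lambda \qquad \text{for all } \rho \in R \text{ nonnegative on } \Sb^r.
\end{equation}
For a prime $\p \subset R$, let $\Lambda(\p)$ be the submodule of elements killed by some power of $\p$, and let $T_\p$ be the localization of $\Lambda(\p)$ at $\p$.

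\begin{lemma}
\label{l:flasque}
If $\p$ is not toral, then $T_\p = 0$. For every prime $\p$, the map $\Lambda(\p) \to T_\p$ is surjective.
\end{lemma}

\begin{proof}
Let $a_1, \dots, a_k$ generate $\p$, and put $\alpha \coloneqq \sum_i a_i \bar a_i \in \p$. This function is nonnegative on $\Sb^r$ with zero set $Z(\p)$. Let $x \in \Lambda(\p)$, and choose $n \geq 1$ with $\alpha^n x = 0$.

If $\p$ is not toral, some $f \notin \p$ vanishes on $Z(\p)$. By Lemma~\ref{l:estimates}(i), a power of $f$ lies in $\alpha^n W$ and so kills $x$. Hence $T_\p = 0$.

Now let $\p$ be toral and let $f \notin \p$. We must show that $x/f \in T_\p$ comes from $\Lambda(\p)$. Put $\rho \coloneqq \alpha^n + f\bar f$. Since $\bar f \notin \p$, we have $\rho \notin \p$. By \eqref{e:divisible}, there is $y \in \Lambda$ such that
\[
\rho^{r+2} y = \rho^{r+1} \bar f x.
\]
The element $\sigma \coloneqq \rho^{r+2}\alpha^n$ kills $y$. It is nonnegative on $\Sb^r$ with zero set $Z(\p)$, because $\alpha$ vanishes wherever $\rho$ does. By Lemma~\ref{l:estimates}(i), a power of each $a_i$ lies in $\sigma W$. Therefore $y \in \Lambda(\p)$. Finally,
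\[
\rho^{r+2}(fy - x) = \rho^{r+1}(f\bar f - \rho)x = -\rho^{r+1}\alpha^n x = 0,
\]
so that $y = x/f$ in $T_\p$.
\end{proof}

We now use the filtration by codimension of support, as in the construction of Cousin complexes \cite[Chapter~IV]{hartshorne}.

\begin{proposition}
\label{p:filtration}
There are submodules $\Lambda = \Lambda^0 \supset \Lambda^1 \supset \dots \supset \Lambda^{r+1} = 0$ such that $\Lambda^h/\Lambda^{h+1} \simeq \bigoplus_\p T_\p$, where $\p$ runs over the toral primes of height $h$.
\end{proposition}

\begin{proof}
Let $\Lambda^h$ consist of the $x \in \Lambda$ such that every prime containing the annihilator of $x$ has height at least $h$. Then $\Lambda^0 = \Lambda$, and $\Lambda^{r+1} = 0$ because $\dim R = r$.

Let $x \in \Lambda^h$ and let $\p$ have height $h$. The image of $x$ in the localization $\Lambda_\p$ is zero unless $\p$ is one of the finitely many minimal primes over the annihilator of $x$. In that case the image is killed by a power of $\p$. As $\p$ is finitely generated, this means that the image lies in $T_\p$. We obtain a homomorphism from $\Lambda^h$ to the direct sum of the $T_\p$ over all primes of height $h$, and its kernel is $\Lambda^{h+1}$.

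By Lemma~\ref{l:flasque}, an element of $T_\p$ is the image of some $y \in \Lambda(\p) \subset \Lambda^h$. Such a $y$ maps to zero at every other prime of height $h$. Hence the homomorphism is surjective. By the same lemma, only toral primes contribute.
\end{proof}

\begin{theorem}
\label{t:abelian}
Let $\Z^r$ act on a compact abelian group with dual $M$. If $\Tor_1^{\Z\Gamma}(M, \C_z) = 0$ for all $z \in \Sb^r$, then the action has the shadowing property.
\end{theorem}

\begin{proof}
Let $\p$ be toral. The module $T_\p$ is the increasing union of the submodules killed by $\p^n$, and the successive quotients are $k(\p)$-vector spaces. So $\Tor_1^R(M_\C, T_\p) = 0$ by Lemma~\ref{l:generic}. By Proposition~\ref{p:filtration} it follows that
\begin{equation}
\label{e:vanish}
\Tor_1^R(M_\C, \Lambda) = 0.
\end{equation}

For a free $R$-module $P$ of finite rank, $P \otimes_R \Lambda = \Hom_\C(\Hom_R(P, L), J)$. Since $\Hom_\C(\cdot, J)$ is exact, we get for finitely generated $N \subset M$ a natural isomorphism
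\[
\Tor_1^R(N_\C, \Lambda) \simeq \Hom_\C(\Ext^1_{\Z\Gamma}(N, L), J).
\]
The space $\Ext^1_{\Z\Gamma}(N, L)$ is a subquotient of a finite power of $L$, so it admits an injective linear map $\iota$ into $J$. We view $\iota$ as an element of $\Tor_1^R(N_\C, \Lambda)$. As $\Tor$ commutes with direct limits, \eqref{e:vanish} shows that $\iota$ maps to zero in $\Tor_1^R(N'_\C, \Lambda)$ for some finitely generated $N'$ with $N \subset N' \subset M$. This says that the composition of the restriction map $\Ext^1_{\Z\Gamma}(N', L) \to \Ext^1_{\Z\Gamma}(N, L)$ with $\iota$ is zero. The restriction map is thus zero, and Proposition~\ref{p:linear} applies.
\end{proof}

\section{Extensions and simple factors}
\label{s:extensions}

We keep $\Gamma = \Z^r$. The reductions of this section follow the pattern used for one map in \cite{aoki-dateyama, peng}. One difference is that shadowing no longer passes to quotient groups (Example~\ref{ex:quotient}).

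\subsection{Extensions}

\begin{lemma}
\label{l:extension}
Let $K$ be a closed invariant normal subgroup of a compact group $X$. If $K$ and $X/K$ have the shadowing property, then so does $X$.
\end{lemma}

\begin{proof}
Given a neighborhood $U$ of the identity, choose $U_1$ with $U_1U_1 \subset U$. Choose $S$ and a neighborhood $V$ in $X$ such that $(S, V \cap K)$-pseudo-orbits in $K$ are $(U_1 \cap K)$-shadowed in $K$. Choose a symmetric neighborhood $U_2 \subset U_1$ with $(sU_2)U_2U_2 \subset V$ for all $s \in S$.

A sufficiently fine pseudo-orbit $(x_\gamma)$ is an $(S,U_2)$-pseudo-orbit, and by shadowing in $X/K$ there is $x \in X$ such that $(\gamma x)^{-1}x_\gamma = k_\gamma v_\gamma$ with $k_\gamma \in K$ and $v_\gamma \in U_2$. For $s \in S$ we have
\[
(s k_\gamma)^{-1} k_{s\gamma} = (s v_\gamma) \cdot (s x_\gamma)^{-1} x_{s\gamma} \cdot v_{s\gamma}^{-1} \in V.
\]
Hence $(k_\gamma)$ is $U_1$-shadowed by some $k \in K$. Then $(\gamma(xk))^{-1}x_\gamma = (\gamma k)^{-1} k_\gamma v_\gamma \in U$.
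\end{proof}

We use the following theorem of Kitchens and Schmidt \cite{kitchens-schmidt} (see also \cite[Theorems~3.8 and~4.2]{schmidt}). If $K$ is a compact Lie group, possibly finite, then the closed shift-invariant subgroups of $K^{\Z^r}$ are of finite type and satisfy the descending chain condition. Part (i) of the next lemma is a known consequence, and \cite{phung} is based on the same principle.

\begin{lemma}
\label{l:component}
Let $\Z^r$ act on a compact group $X$.
\begin{enumerate}[\rm (i)]
\item If $X$ is totally disconnected, it has the shadowing property.
\item If $X$ has the shadowing property, then so does $X^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U$ be an open normal subgroup. The image $\Sigma$ of the map $x \mapsto ((\gamma x) U)_\gamma$ is a closed invariant subgroup of $(X/U)^\Gamma$. It therefore has a finite defining window $S$. If $(x_\gamma)$ is an $(S,U)$-pseudo-orbit, then $x_{s\gamma}U = (s x_\gamma)U$ for $s \in S$. Hence $(x_\gamma U)_\gamma \in \Sigma$, which means that $(x_\gamma)$ is $U$-shadowed.

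(ii) Given a neighborhood $U$, choose $U_1$ with $U_1U_1 \subset U$ and a closed normal subgroup $N \subset U_1$ such that $X/N$ is a Lie group. Put $N_\infty \coloneqq \bigcap_\gamma \gamma N$. The group $Y \coloneqq X/N_\infty$ embeds equivariantly in $(X/N)^\Gamma$, so its closed invariant subgroups satisfy the descending chain condition. As $O$ runs over the open normal subgroups of $Y$, the subgroups $\bigcap_\gamma \gamma O$ form a downward directed family with intersection $Y^0$. Thus $Y^0 = \bigcap_\gamma \gamma O$ for some $O$. Let $O'$ be the preimage of $O$ in $X$, and note that $X^0 \subset O'$.

A sufficiently fine pseudo-orbit $(x_\gamma)$ in $X^0$ is $(U_1 \cap O')$-shadowed by some $x \in X$. Then $\gamma x \in O'$ for all $\gamma$, so the image of $x$ lies in $Y^0$, which is the image of $X^0$. Write $x = x'n$ with $x' \in X^0$ and $n \in N_\infty$. We find that $(\gamma x')^{-1}x_\gamma = (\gamma n)(\gamma x)^{-1}x_\gamma \in U$ for all $\gamma$.
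\end{proof}

\subsection{Connected groups}
\label{s:structure}
Let $X$ be a compact connected group with simple factors $(H_j)_{j \in I}$. Let $D$ be its commutator subgroup, which is closed, and let $A$ be the identity component of its center. We recall the following facts from \cite[Chapter~9]{hofmann-morris}.
\begin{enumerate}[\rm (a)]
\item The map $A \to X/D$ is surjective with totally disconnected kernel.
\item The center $Z(D)$ is totally disconnected, and
\[
D/Z(D) = X/Z(X) = \prod_{j \in I} K_j, \qquad K_j \coloneqq H_j/Z(H_j).
\]
\item Every neighborhood of the identity contains all but finitely many $H_j$.
\end{enumerate}
Give $H_j$ and $K_j$ the Riemannian metrics defined by the negative of the Killing form. An automorphism of $X$ permutes the $H_j$, and the $K_j$, by isometries. By (c), every neighborhood of the identity contains a ball of some fixed radius about the identity in every $H_j$.

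\begin{lemma}
\label{l:simple}
Let $\Z^r$ act on a compact connected group $X$. If the action on $I$ is free, then $D/Z(D)$ has the shadowing property. If it is not free, then $X$ does not have the shadowing property.
\end{lemma}

\begin{proof}
If the action on $I$ is free, then $D/Z(D)$ is the full shift $K^\Gamma$, where $K$ is the product of the $K_j$ over a set of orbit representatives. A sufficiently fine pseudo-orbit $(x_\gamma)$ in $K^\Gamma$ is shadowed by the configuration $\gamma \mapsto x_\gamma(0)$.

Suppose now that some $\lambda \neq 0$ in $\Gamma$ fixes $j \in I$. Choose a homomorphism $h \colon \Gamma \to \R$ with $h(\lambda) = 1$ and a one-parameter subgroup $c \colon \R \to H_j$ of unit speed. Let $\pi \colon X \to K_j$ be the projection. Fix $\varepsilon>0$ such that $\pi c(t)$ has distance $|t|$ from the identity whenever $|t| \leq 4\varepsilon$. For $0 < \delta < \varepsilon$, put $x_\gamma \coloneqq \gamma\, c(\delta h(\gamma))$. The element
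\[
(s x_\gamma)^{-1}x_{s\gamma} = (s\gamma)\, c(\delta h(s))
\]
lies in a simple factor, at distance at most $\delta|h(s)|$ from the identity. So these pseudo-orbits become arbitrarily fine as $\delta \to 0$.

Let $U$ be the preimage under $\pi$ of the $\varepsilon$-ball about the identity, and suppose that $x$ $U$-shadows $(x_\gamma)$. The map $\pi$ commutes with $\lambda$, which acts isometrically on $K_j$. Taking for $\gamma$ the multiples of $\lambda$, we see that $\pi(x)$ is within $\varepsilon$ of $\pi c(\delta n)$ for every $n \in \Z$. This cannot hold both for $n = 0$ and for an $n$ with $3\varepsilon \leq \delta n \leq 4\varepsilon$.
\end{proof}

\section{Main result}
\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $A$ and $D$ be as in Section~\ref{s:structure} for the group $X^0$, and put $B \coloneqq X^0/D$. Then $M = \widehat{B}$.

Suppose that (i) and (ii) hold, and consider the chain
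\[
1 \subset Z(D) \subset D \subset X^0 \subset X.
\]
The groups $Z(D)$ and $X/X^0$ have the shadowing property by Lemma~\ref{l:component}(i), the group $D/Z(D)$ by Lemma~\ref{l:simple}, and $B$ by Theorem~\ref{t:abelian}. Three applications of Lemma~\ref{l:extension} give shadowing for $X$.

Conversely, suppose that $X$ has the shadowing property. Then so does $X^0$ by Lemma~\ref{l:component}(ii), and (ii) follows from Lemma~\ref{l:simple}. Apply Lemma~\ref{l:necessary} to $A \to X^0 \to B$. By fact (a), the map $\theta \colon M \to \widehat{A}$ is injective with torsion cokernel, so it induces an isomorphism $M_\C \simeq \widehat{A}_\C$.

Let $z \in \Sb^r$. The function $\gamma \mapsto z^\gamma$ spans a submodule of $L$ isomorphic to $\C_z$. This submodule is a direct summand: an $R$-linear projection $L \to \C_z$ sends $f$ to the value of an invariant mean on $\gamma \mapsto z^{-\gamma}f(\gamma)$.

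A class in $\Tor_1^{\Z\Gamma}(M, \C_z)$ comes from a finitely generated $N \subset M$. For $N'$ as in Lemma~\ref{l:necessary}, the map $\Ext^1_{\Z\Gamma}(N', \C_z) \to \Ext^1_{\Z\Gamma}(N, \C_z)$ is zero, being a direct summand of a zero map. It is the transpose of $\Tor_1^{\Z\Gamma}(N, \C_z) \to \Tor_1^{\Z\Gamma}(N', \C_z)$, which is therefore zero as well. So our class vanishes in $\Tor_1^R(\widehat{A}_\C, \C_z) \simeq \Tor_1^R(M_\C, \C_z)$. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:intro}]
(i) Here $M_\C$ is the quotient of $R^n$ by the rows of the matrix $A$. A finitely generated module over a Noetherian local ring is free if and only if its $\Tor_1$ with the residue field vanishes. Since $R$ is a domain, $M_\C$ is free at $z$ if and only if the rank of $A(z)$ equals the rank of $A$ over the fraction field of $R$. The latter is the maximal rank on $\Sb^r$, because $\Sb^r$ is Zariski dense.

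(ii) The action on $X^0$ is also expansive. Elements of a simple factor close enough to the identity have their whole orbit in any given neighborhood of the identity. So there are no simple factors, and $X^0$ is abelian. By \cite[Corollary~3.2]{chung-li}, $M$ is killed by some $f \in \Z\Gamma$ which is invertible in $\ell^1(\Gamma)$. For $z \in \Sb^r$, the element $f$ acts on $\Tor_1^{\Z\Gamma}(M, \C_z)$ both as zero and as $f(z) \neq 0$. Thus this group vanishes and Theorem~\ref{t:main} applies. Topological stability follows from \cite[Theorem~2.8]{chung-lee}.

(iii) See Example~\ref{ex:distal}.
\end{proof}

\section{Commuting endomorphisms}
\label{s:endo}

Let $\Gamma = \N^a \times \Z^b$ and $r = a+b$. We need the following lemma, of a kind familiar from joint spectral theory (cf.~\cite{slodkowski}).

\begin{lemma}
\label{l:spectrum}
Let $d \colon Y \to Z$ be a bounded operator between complex Banach spaces which is not surjective. Let $T_Y$ and $T$ be bounded operators on $Y$ and $Z$ with $Td = dT_Y$. Then $(T - \lambda)Z + dY \neq Z$ for some $\lambda \in \C$.
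\end{lemma}

\begin{proof}
The adjoint $d^*$ is not bounded below. So the sequences $(\xi_n)$ with $d^*\xi_n \to 0$ define a nonzero closed subspace $E$ of $\ell^\infty(\N, Z^*)/c_0(\N, Z^*)$, which is invariant under $T^*$. Let $\lambda$ be a boundary point of the spectrum of $T^*$ on $E$. Then $T^* - \lambda$ is not bounded below on $E$. If we had $(T-\lambda)Z + dY = Z$, there would be a constant $C$ with
\[
\|\xi\| \leq C\big(\|(T^* - \lambda)\xi\| + \|d^*\xi\|\big) \qquad (\xi \in Z^*).
\]
This would make $T^* - \lambda$ bounded below on $E$, a contradiction.
\end{proof}

\begin{lemma}
\label{l:koszul}
Let $z \in \C^a \times (\C^*)^b$. If $\Ext^k_R(\C_z, L) \neq 0$, then $z \in \Delta$ and $k \leq r - \nu(z)$.
\end{lemma}

\begin{proof}
These groups form the Koszul cohomology of the operators $t_i - z_i$ on $L$. If $z \notin \Delta$, one of the operators is invertible. If $z \in \Delta$ and $|z_i|<1$, then $t_i - z_i$ is surjective, since the recursion $f(n+1) = z_i f(n) + g(n)$ with $f(0) = 0$ has a bounded solution for bounded $g$. Its kernel is $\ell^\infty(\Gamma')$, where $\Gamma'$ omits the $i$-th coordinate. The cohomology is thus that of the other operators on $\ell^\infty(\Gamma')$. After removing $\nu(z)$ coordinates in this way, we are left with a complex of length $r - \nu(z)$.
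\end{proof}

\begin{proposition}
\label{p:depth}
For a finitely generated $R$-module $N$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\Ext^1_R(N, L) = 0$;
\item $\Tor_j^R(N, \C_z) = 0$ for all $z \in \Delta$ and $j > \nu(z)$;
\item $\Ext^j_R(N, L) = 0$ for all $j \geq 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (iii) implies (i).

Assume (ii). Let $P$ be a finite resolution of $N$ by finitely generated projective modules. Then $\Hom_R(P, L)$ is a bounded complex of Banach spaces with commuting endomorphisms $t_i$. Suppose that its cohomology is nonzero, and let $j$ be the largest degree in which it is. By Lemma~\ref{l:spectrum}, applied to the differential with values in the cocycles of degree $j$, some $t_1 - z_1$ is not surjective on $H^j$. Writing $K$ for Koszul complexes, it follows that the top nonzero cohomology of $\Hom_R(P \otimes K(t_1 - z_1), L)$ lies in degree $j+1$. Repeating the argument gives $z \in \C^r$ with
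\[
H^{j+r}\big(\Hom_R(P \otimes K(t_1 - z_1, \dots, t_r - z_r), L)\big) \neq 0.
\]
No $t_i - z_i$ can be a unit of $R$, so this Koszul complex resolves $\C_z$. The complex $P \otimes \C_z$ of vector spaces is the direct sum of its homology and an acyclic complex. Hence there is $i$ with $\Tor_i^R(N, \C_z) \neq 0$ and $\Ext_R^{j+r-i}(\C_z, L) \neq 0$. By Lemma~\ref{l:koszul}, $z \in \Delta$ and $j \leq i - \nu(z)$. By (ii), $j \leq 0$. This proves (iii).

We prove that (i) implies (ii) by induction on $r$, the case $r=0$ being trivial. Let $z \in \Delta$. If $\nu(z) = r$, there is nothing to prove, since $\C_z$ has a resolution of length $r$. Otherwise choose $i$ with $|z_i| = 1$. Put $u \coloneqq t_i - z_i$ and $R' \coloneqq R/uR = \C\Gamma'$, and let $z'$ be $z$ without its $i$-th coordinate.

The kernel $L' \simeq \ell^\infty(\Gamma')$ of $u$ in $L$ is a direct summand of $L$. Indeed, a projection $L \to \ell^\infty(\Gamma')$ is obtained by applying an invariant mean to $n \mapsto z_i^{-n}f(n, \gamma')$ for each $\gamma' \in \Gamma'$. So $\Ext^1_R(N, L') = 0$. Let $N[u]$ be the kernel of $u$ in $N$. Change of rings gives an exact sequence
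\begin{multline*}
0 \to \Ext^1_{R'}(N/uN, L') \to \Ext^1_R(N, L') \\ \to \Hom_{R'}(N[u], L') \to \Ext^2_{R'}(N/uN, L').
\end{multline*}
Thus $N/uN$ satisfies (i) over $R'$. By induction it satisfies (ii), and hence (iii). The last term therefore vanishes, and so does $\Hom_{R'}(N[u], L')$. As $L'$ contains $\C_{z'}$, Nakayama's lemma shows that $N[u]$ vanishes locally at $z$. It follows that
\[
\Tor_j^R(N, \C_z) \simeq \Tor_j^{R'}(N/uN, \C_{z'}),
\]
which is zero for $j > \nu(z') = \nu(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:endo}]
Every large enough finitely generated submodule $N \subset M$ satisfies $N_\C = M_\C$. The criterion of Proposition~\ref{p:linear} thus reduces to $\Ext^1_R(M_\C, L) = 0$, and Proposition~\ref{p:depth} completes the proof.
\end{proof}

\section{Expansive actions of countable groups}
\label{s:expansive}

Let $\Gamma$ be a countable group and put $W \coloneqq \ell^1(\Gamma, \R)$. The left modules of \cite{chung-li, meyerovitch} become our right modules through $\gamma \mapsto \gamma^{-1}$.

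\begin{proof}[Proof of Theorem~\ref{t:expansive}]
By \cite[Section~3]{meyerovitch}, the dual of an expansive algebraic action with the shadowing property is finitely presented. We may therefore fix a presentation $\partial \colon P_1 \to P_0$ of $M$. The Banach dual of $P_i \otimes W$ is $P_i^*$. By expansiveness $M \otimes W = 0$ \cite[Theorem~3.1]{chung-li}. Hence $\partial_W \colon P_1 \otimes W \to P_0 \otimes W$ is surjective and has a bounded $W$-linear section $\sigma$. Its kernel $K_W$ is a direct summand, so it is a finitely generated $W$-module. With $K \coloneqq \Ker \partial$, we have
\[
\Tor_1^{\Z\Gamma}(M, W) = K_W/KW,
\]
where $KW$ is the $W$-submodule generated by $K$.

Suppose that this group vanishes. Then $K_W$ is generated by a finite set $\Omega \subset K$. If $c \in P_1^*$ vanishes on $\Omega\Gamma$, it vanishes on $K_W$ by continuity, and so $c = (c\sigma)\partial$. Lemma~\ref{l:sufficient}, with $N = N' = M$, gives the shadowing property.

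Conversely, suppose that the action has the shadowing property. Then $\Ext^1_{\Z\Gamma}(M, L_\R) = 0$ by Lemma~\ref{l:necessary}. By \eqref{e:ext}, every $c \in P_1^*$ vanishing on $K$ factors through $\partial_W$, and so vanishes on $K_W$. By the Hahn--Banach theorem, $KW$ is dense in $K_W$. A finite generating set of $K_W$ defines a surjection $W^n \to K_W$, and surjectivity of operators between Banach spaces is stable under small perturbations. We can thus move the generators into $KW$, which gives $KW = K_W$.
\end{proof}

Chung and Li conjectured that, when $\Gamma$ is amenable and $\Z\Gamma$ is Noetherian, quotient groups of expansive actions are expansive \cite[Conjecture~3.6]{chung-li}. Bhattacharya \cite{bhattacharya} derived from one polycyclic example both the failure of this conjecture and a failure of shadowing. The two questions are in fact the same for each group.

\begin{corollary}
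\label{c:chung-li}
Suppose that $\Z\Gamma$ is Noetherian. All expansive actions of $\Gamma$ on compact abelian groups have the shadowing property if and only if all their quotients by closed invariant subgroups are expansive.
\end{corollary}

\begin{proof}
Let $M$ be the dual of an expansive action. If all such actions have the shadowing property and $N \subset M$ is a submodule, the exact sequence $\Tor_1(M/N, W) \to N \otimes W \to M \otimes W$ gives $N \otimes W = 0$. So the action dual to $N$ is expansive.

Conversely, by \cite[Theorem~3.1]{chung-li} we can write $M = E/N$, where $E$ is the cokernel of a square matrix invertible over $W$. Then $E \otimes W = \Tor_1(E, W) = 0$, so $\Tor_1(M, W) \simeq N \otimes W$. The latter vanishes if the action dual to $N \subset E$ is expansive.
\end{proof}

\section{Counter-examples}
\label{s:examples}

The first example proves Corollary~\ref{c:intro}(iii). It also shows that finite generation cannot be dropped from Theorem~\ref{t:endo}.

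\begin{example}
\label{ex:distal}
Let $\Z^2$ act on $X \coloneqq \T^{\N^2}$ by
\[
(t_1x)(i,j) = x(i,j) + x(i-1,j), \qquad (t_2x)(i,j) = x(i,j) + x(i,j-1),
\]
where terms with a negative index are zero. If $x \neq 0$ and $(i,j)$ is minimal in the product order with $x(i,j) \neq 0$, this coordinate is constant along the orbit of $x$. So the action is distal.

The dual $M$ has a basis $(e_{ij})_{i,j \in \N}$, on which $u \coloneqq t_1 - 1$ lowers the first index and $v \coloneqq t_2 - 1$ lowers the second. Both are locally nilpotent. For $z \neq (1,1)$, one of the $t_i - z_i$ is thus invertible on $M_\C$, and all the groups $\Tor_j(M, \C_z)$ vanish. For $z = (1,1)$, note that $u$ is surjective on $M_\C$ and that $v$ is surjective on $\Ker u$. Suppose that $um_1 + vm_2 = 0$, and choose $m$ with $um = -m_2$. Then $m_1 - vm \in \Ker u$. After correcting $m$ by an element of $\Ker u$, we also have $m_1 = vm$. Hence $\Tor_1(M, \C_z) = 0$, and the action has the shadowing property by Theorem~\ref{t:main}.

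On the other hand, every element of $\Z^2$ fixes $e_{00}$. So no element has the shadowing property, by Theorem~\ref{t:main} with $r=1$. Moreover, $\Tor_2(M, \C_{(1,1)}) = \C e_{00} \neq 0$.
\end{example}

Ergodicity, mixing and expansiveness of Noetherian algebraic $\Z^r$-actions are determined by the associated primes of the dual module \cite{schmidt}. Shadowing is not.

\begin{example}
\label{ex:quotient}
The full shift $\T^{\Z^2}$ has the shadowing property. Its quotient by the constant configurations is dual to the augmentation ideal $\mathfrak{a} \subset \Z[\Z^2]$, and
\[
\Tor_1(\mathfrak{a}, \C_{(1,1)}) \simeq \Tor_2(\Z, \C_{(1,1)}) \neq 0.
\]
So the quotient does not have the shadowing property, although both modules have $(0)$ as their only associated prime.
\end{example}

Finally, one-sided and two-sided shadowing agree for a single automorphism, but not for two.

\begin{example}
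Let $X$ be the solenoid dual to $M = \Z[1/2]$, where $t_1$ acts on $M$ as $1$ and $t_2$ as $1/2$. Then $M_\C = \C_z$ with $z = (1, 1/2)$. As $z \notin \Sb^2$, the action of $\Z^2$ has the shadowing property. For $\Gamma = \N^2$ we have $z \in \Delta$, $\nu(z) = 1$ and $\Tor_2(M, \C_z) \neq 0$. By Theorem~\ref{t:endo}, the action of $\N^2$ does not have it.
\end{example}

\end{document}
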